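\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bs{\backslash}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\om{\omega}
\def\CI{{\cal I}}
\def\CP{{\cal P}}
\def\CS{{\cal S}}
\def\CT{{\cal T}}
\def\CW{{\cal W}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Hom{\operatorname{Hom}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\par\medskip}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\tw}[2]{{}^{#1}\!#2}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Hecke operators and the Selberg property beyond congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
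\maketitle

MSC: {\bf 11F25}, 11F12, 11F66, 11F72, 22E40

{\bf Abstract:}
The uniform spectral gap of congruence quotients is extended to Hecke correspondences of noncongruence groups.
For an arithmetic lattice $\Sigma$, the groups $\Sigma\cap g\Sigma g^{-1}$ have a common spectral gap as $g$ runs through any finitely generated subgroup of the commensurator.
For subgroups of the modular group any fixed number of conjugates is allowed.
The noncongruence part of the Hecke spectrum on cusp forms of every order is shown to be tempered.
The coefficients of convolution L-functions are shown to be orthogonal to multiplicative functions.

{\small\tableofcontents}

\section*{Introduction}

Deitmar and Diamantis \cite{DD} let the Hecke algebra act on direct limits of spaces of higher order forms.
The limit can be taken over congruence subgroups or over all subgroups of finite index.
They ask how this choice affects the spectrum, and expect a connection with Selberg's conjecture.
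They also ask for the Hecke action on Fourier coefficients and L-functions.

The first Laplace eigenvalue is bounded below on all congruence quotients, by Selberg \cite{Sel} for $\SL_2$ and by Clozel \cite{Clo} in general.
Selberg also showed that there is no such bound for all finite index subgroups of $\SL_2(\Z)$.
For a fixed subgroup $\Sigma$ the bound persists on the groups $\Sigma\cap\Ga(N)$, see \cite{BV}.
Hecke operators, however, lead to the groups $\Sigma\cap g\Sigma g^{-1}$, whose noncongruence part changes with $g$.
They belong to the closed diagonal orbits in $(\Sigma\bs G_\R)^2$, and a uniform gap on closed orbits is a main reason for the congruence hypothesis in \cite{EMV}.
We know of no earlier uniform bound for these groups.

We prove that
\begin{itemize}
\item for an arithmetic lattice $\Sigma$ in a semisimple group, the groups $\Sigma\cap g\Sigma g^{-1}$ have a uniform spectral gap for $g$ in any finitely generated subgroup of the commensurator (Theorem \ref{general}),
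\item for $\Sigma\subset\SL_2(\Z)$ the same holds for intersections of any fixed number of conjugates, and for two conjugates it holds on a set of degrees of density $1-\eps$ (Theorem \ref{several}),
\item noncongruence forms contribute only tempered, absolutely continuous Hecke spectrum, in every order (Theorem \ref{spectrum}), and
\item the coefficients of the convolution L-functions of \cite{DD}, and those of noncongruence and nonarithmetic cusp forms, are orthogonal to all multiplicative functions of moderate size (Theorem \ref{mult}).
\end{itemize}

The first two items are the main results.
A noncongruence cover is a flat bundle on the limit of the congruence quotients, and a small eigenvalue of $\Sigma\cap g\Sigma g^{-1}$ is an approximate isomorphism between such a bundle and a Hecke translate of another.
The congruence gap allows one to compose approximate isomorphisms.
The argument of Mautner's lemma then turns them into exact symmetries.
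The constants depend on the primes involved and on the number of conjugates.
In particular, we do not obtain one bound for all correspondences of prime degree.

The third item addresses the first question of \cite{DD}.
It shows that the small eigenvalues of noncongruence surfaces are not accompanied by exceptional Hecke spectrum.
At primes away from the level the underlying vanishing theorem is due to Serre and Thompson \cite{Tho} and Berger \cite{Ber}.
Concerning the last item, Deitmar \cite{Dei} explained the absence of Euler products by showing that the higher order Hecke modules have no irreducible submodules.
We compute the Hecke action on the coefficients in the mean, and find that they do not even correlate with those of an Euler product.

\section{The congruence kernel and Hecke operators}
\subsection{The arithmetic completion}\label{completion}
Let $G$ be a connected, simply connected, almost $\Q$-simple group such that $G_\R$ is not compact.
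Let $\tilde G$ be the completion of $G_\Q$ in the topology defined by all arithmetic subgroups.
By strong approximation the congruence completion is $\bar G=G(\A_{\rm fin})$, and there is an exact sequence
$$
1\to C\to\tilde G\to\bar G\to1
$$
whose profinite kernel $C$ is the \emph{congruence kernel} \cite{Ser}.
The closure $\hat\Sigma$ of an arithmetic group $\Sigma$ is compact and open in $\tilde G$.
It contains $C$ if and only if $\Sigma$ is a congruence subgroup.
Put
$$
\tilde X=G_\Q\bs(G_\R\times\tilde G),\qquad \bar X=\tilde X/C=G_\Q\bs G(\A),
$$
with their invariant probability measures.
The group $C$ acts freely on $\tilde X$, and $\tilde X/\hat\Sigma=\Sigma\bs G_\R$.
We write $R$ for right translation.

Representations of $C$ are always continuous, unitary and of finite dimension.
An irreducible one is called a \emph{type}.
For $y\in\tilde G$ put $\tw y\tau(c)=\tau(y^{-1}cy)$.
This defines an action of $\bar G$ on the classes of types.
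Let $J_\tau\subset\bar G$ be the stabilizer of $\tau$.

Choose $\Sigma$ normal in a congruence subgroup and so small that $\tau$ is trivial on $\hat\Sigma\cap C$.
Then $\tau$ extends to a representation $\tilde\tau$ of $\hat\Sigma C$ which is trivial on $\hat\Sigma$.
In particular, $J_\tau$ is open.

We shall use the following theorem of Tits, see \cite{Pra}, in the form it takes by the Kneser--Tits property for local fields.
\begin{itemize}
\item[(T)] Let $H$ be the group of points of a simply connected, absolutely almost simple group over a $p$-adic field. Then every proper open subgroup of $H$ is compact.
\end{itemize}

\subsection{Stabilizers}
For the rest of Section 1 let $G=\SL_2$ and $\Ga=\SL_2(\Z)$.
Write $G_p=\SL_2(\Q_p)$ and $K_p=\SL_2(\Z_p)$.
The group $\GL_2^+(\Q)$ acts by conjugation on $\tilde G$, hence on types.
For $g\in\GL_2^+(\Q)$ let $\deg g$ be the determinant of a primitive integral multiple of $g$.
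The norm of ${\rm Ad}(g)$ on $\mathfrak{sl}_2(\Q_p)$ is the $p$-part of $\deg g$.

We need two classical results.
First, every finite index subgroup of $\SL_2(\Z[1/p])$ is a congruence subgroup \cite{Ser}.
Second, a topological central extension of $\bar G$ by the circle group splits if it splits over $G_\Q$ \cite{Moo,PR}.
They are combined in a similar way by Deligne \cite{Del2} and, for abelian covers, by He and Yan \cite{HY}.

\begin{proposition}\label{compact}
For every nontrivial type $\tau$ the group $J_\tau$ is compact.
\end{proposition}
\prf
Suppose that $J_\tau$ contains no $G_p$.
By (T), each $J_\tau\cap G_p$ is compact, and it equals $K_p$ for almost all $p$.
Its normalizer in $G_p$ is proper and open, so it has the same two properties.
As $J_\tau$ lies in the product of these normalizers, it is compact.
So we have to show that a type $\tau$ fixed by some $G_p$ is trivial.

Choose a compact open subgroup $K^p\subset\prod_{l\ne p}K_l$ with $G_pK^p\subset J_\tau$.
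Let $\tilde J\subset\tilde G$ be the preimage of $G_pK^p$.
The group $\La=G_\Q\cap\tilde J$ has finite index in $\SL_2(\Z[1/p])$ and is dense in $\tilde J$.
The group $\tilde J$ acts continuously by conjugation on the finite group $C/\ker\tau$.
By the congruence subgroup property we can shrink $K^p$ so that $\La$ acts trivially.
Then $\tilde J$, and with it $C$, acts trivially.
Hence $\tau$ is a character.

Let $\tilde G_p$ be the preimage of $G_p$.
Pushing it out along a $G_p$-fixed character $\psi$ of $C$ gives a central extension of $G_p$ by the circle.
Its class $e(\psi)$ is additive in $\psi$.
We claim that $e(\psi)=0$ implies $\psi=1$.
If $e(\psi)=0$, then $\psi$ extends to a character $\psi'$ of $\tilde G_p$.
As $G_p$ is perfect, $\psi'$ is unique and takes its values in $\psi(C)$.
Form $K^p$, $\tilde J$ and $\La$ for $\psi$.
By uniqueness, $\tilde J$ normalizes $\ker\psi'$.
The quotient $E=\tilde J/\ker\psi'$ is a profinite extension of $K^p$ by $\psi(C)$, in which $\La$ is dense.
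By the congruence subgroup property the map $\La\to E$ extends to a continuous section $K^p\to E$.
This section is onto, so $\psi=1$.

For $y\in\bar G$ the character $\tw y\tau$ is also fixed by $G_p$.
Its extension is the pullback of that of $\tau$ by an inner automorphism of $G_p$, so $e(\tw y\tau)=e(\tau)$.
By the claim, $\tw y\tau=\tau$.
Thus $\tau$ defines a central extension of all of $\bar G$.
It splits over $G_\Q$, so it splits, and $\tau$ extends to a character of $\tilde G$.
This character is trivial because $G_\Q$ is perfect and dense.
\qed

\begin{corollary}\label{bounded}
Let $\tau,\tau'$ be types with $\tau\ne1$.
The elements $g\in\GL_2^+(\Q)$ with $\tw g\tau\cong\tau'$ have bounded degree.
\end{corollary}
\prf
One has $g(J_\tau\cap G_p)g^{-1}=J_{\tau'}\cap G_p$.
Both groups are compact and open, which bounds ${\rm Ad}(g)$ at $p$.
For almost all $p$ the equation reads $gK_pg^{-1}=K_p$, and then $p\nmid\deg g$.
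\qed

\subsection{The noncongruence Hecke spectrum}\label{hecke}
For even $k\ge2$ let $\CS_k$ be the completion of $\bigcup_\Sigma S_k(\Sigma)$, where $\Sigma$ runs through all finite index subgroups of $\Ga$ and the Petersson product is divided by the volume.
It is a $\tilde G$-stable subspace of $L^2(\tilde X)$, and $\CS_k^C$ is the closure of the congruence forms.
A form orthogonal to $\CS_k^C$ is called \emph{purely noncongruence}.
Each $f\in S_k(\Sigma)$ involves only finitely many types.
So by Corollary \ref{bounded}, a purely noncongruence $f\in S_k(\Sigma)$ satisfies
\begin{equation}\label{vanish}
\ip{f|_kg,f}=0\qquad\text{if $\deg g$ is large.}
\end{equation}

Let $S_{k,q}(\Sigma)$ be the space of parabolically invariant cusp forms of order $q$.
The order lowering map of \cite{DD} and the Eichler--Shimura isomorphism embed $\varinjlim S_{k,q}(\Sigma)/S_{k,q-1}(\Sigma)$ equivariantly into
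$$
\CW_q=(\CS_2\oplus\overline{\CS_2})^{\otimes q}\otimes\CS_k,
$$
and this defines its inner product.
The limit over congruence subgroups lands in the subspace obtained by taking $C$-invariants in each factor.
Let $\CW_q^{\rm nc}$ be the orthogonal complement of that subspace.
The operator $T_{\Ga g\Ga}$ of \cite{DD} is convolution with the characteristic function of $\hat\Ga g\hat\Ga$, where $\hat\Ga$ has volume one.
So it vanishes on the complement of the $\Ga$-invariants.

\begin{theorem}\label{spectrum}
Let $V$ be $\CW_q^{\rm nc}$ for some $q\ge0$, or the complement of $L^2(\bar X)$ in $L^2(\tilde X)$.
Then $V^C$ is contained in a multiple of the regular representation of $\bar G$.
In particular, for $g=\diag(p,p^{-1})$ the spectrum of $T_{\Ga g\Ga}$ on $V^\Ga$ is absolutely continuous and lies in $[-p-1,3p-1]$.
\end{theorem}
\prf
If $v$ and $v'$ are isotypical of types $\tau\ne1$ and $\tau'$, then $\ip{yv,v'}=0$ unless $\tw y\tau\cong\tau'$.
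By Proposition \ref{compact} this coefficient has compact support on $\tilde G$.
The same holds for a product of coefficients with one factor of this kind.
So $V$ has a dense subspace of vectors with compactly supported coefficients, and by averaging over $C$ so has $V^C$.
By Godement's theorem, a continuous positive definite function of compact support is a coefficient of the regular representation.
This gives the first claim.

On the $\hat\Ga$-invariants of the regular representation, $T_{\Ga g\Ga}$ is a sum of restrictions of $B^2-(p+1)$, where $B$ is the adjacency operator of the $(p+1)$-regular tree.
The spectrum of $B$ is absolutely continuous and equals $[-2\sqrt p,2\sqrt p]$.
\qed

\section{The Selberg property}
\subsection{Almost invariant sections}
We return to the general group $G$ of Section \ref{completion}.
For an arithmetic group $\Delta$ let $\lambda_1(\Delta)$ be the bottom of the Laplace spectrum on functions of mean zero on the locally symmetric space of $\Delta$.

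Fix a compact symmetric neighbourhood $Q$ of $1$ in the connected group $G_\R$, and give it Haar measure one.
For a square integrable vector valued function $F$ on $\tilde X$ put
$$
\om(F)^2=\int_Q\|R(h)F-F\|^2\,dh.
$$
This is a seminorm with $\om(F)\le2\|F\|$, and $\om^2$ is additive over orthogonal $G_\R$-stable subspaces.
Unit vectors $F_n$ are almost invariant if and only if $\om(F_n)\to0$.
We write $|F|$ for the pointwise norm, which on spaces of matrices is the Hilbert--Schmidt norm.
If $|F|=|F'|=1$, then pointwise matrix products and inner products satisfy
\begin{equation}\label{leibniz}
\om(FF')\le\om(F)+\om(F').
\end{equation}

The theorems of Selberg \cite{Sel} and Clozel \cite{Clo} say that there is $\kappa_0>0$ with
\begin{equation}\label{selberg}
\om(f)\ \ge\ \kappa_0\Big\|f-\int f\Big\|,\qquad f\in L^2(\bar X).
\end{equation}
On a single space $L^2(\Delta\bs G_\R)$ the same inequality holds with a constant depending on $\Delta$, see \cite{BC}.

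For a representation $\pi$ of $C$ let $L^2(\pi)$ be the space of square integrable functions on $\tilde X$ with $F(xc)=\pi(c)^{-1}F(x)$.
Put
$$
\kappa(\pi)=\inf\{\om(F):F\in L^2(\pi),\ \|F\|=1\}.
$$
This is the minimum of $\kappa(\tau)$ over the constituents $\tau$ of $\pi$.
Let $\kappa^\circ(\pi)$ be the minimum over the nontrivial constituents, or $\infty$ if there is none.
Since $R(y)$ maps $L^2(\pi)$ onto $L^2(\tw y\pi)$,
\begin{equation}\label{invariance}
\kappa(\tw y\pi)=\kappa(\pi)=\kappa(\bar\pi),\qquad y\in\bar G,
\end{equation}
and likewise for $\kappa^\circ$.
For $G=\SL_2$ this also holds for $y\in\GL_2^+(\Q)$.
Indeed, $(h,z)\mapsto((\det y)^{-1/2}yh,\,yzy^{-1})$ induces a measure preserving map of $\tilde X$ which commutes with $G_\R$ and conjugates the action of $C$ by $y$.

\begin{lemma}\label{round}
The infimum of $\om(F)$ over all $F\in L^2(\pi)$ with $|F|=1$ is at most $(1+4/\kappa_0)\kappa(\pi)$.
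\end{lemma}
\prf
Let $\|F\|=1$.
The function $|F|$ lives on $\bar X$, and $\om(|F|)\le\om(F)$.
Put $m=\int|F|$ and $s=\||F|-m\|$.
Then $s\le\om(F)/\kappa_0$ and $0\le1-m\le1-m^2=s^2\le s$.
Let $F'=F/|F|$ where $F\ne0$, and let $F'$ be any measurable section of norm one elsewhere.
Then $\|F-F'\|\le2s$, so $\om(F')\le\om(F)+4s$.
\qed

For $\SL_2$ the next proposition is a consequence of \cite{BV}.
We deduce it directly from (\ref{selberg}).

\begin{proposition}\label{single}
One has $\kappa(\tau)>0$ for every nontrivial type $\tau$.
\end{proposition}
\prf
Let $d=\dim\tau$, and choose $\Sigma$ and $\tilde\tau$ as in Section \ref{completion}.
The formula $(kF)(x)=\tilde\tau(k)F(xk)$ defines a unitary representation of $K=\hat\Sigma C/C$ on $L^2(\tau)$ which commutes with $G_\R$.

Let $|F|=1$ and $\eps=\om(F)$.
For $k,k'\in K$ the pointwise inner product $\phi_{k,k'}$ of $kF$ and $k'F$ is a function on $\bar X$.
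By (\ref{leibniz}) and (\ref{selberg}),
$$
\|\phi_{k,k'}\|^2\le|\ip{kF,k'F}|^2+4\eps^2/\kappa_0^2.
$$
For each $x$ the positive $d\times d$ matrix $P_x=\int_K(kF)(x)(kF)(x)^*\,dk$ has trace one, so
$$
\int_K\int_K|\phi_{k,k'}(x)|^2\,dk\,dk'=\tr P_x^2\ge1/d.
$$
Let $F_\rho$ be the $K$-isotypical components of $F$.
If $8d\eps^2\le\kappa_0^2$, then Schur orthogonality gives
$$
\frac1{2d}\le\int_K|\ip{kF,F}|^2\,dk\le\sum_\rho\frac{\|F_\rho\|^4}{\dim\rho}.
$$
Hence there is a $\rho$ with $\|F_\rho\|^2\ge\dim\rho/(2d)$.
In particular $\dim\rho\le2d$.

As a compact open subgroup of $\bar G$, the group $K$ is topologically finitely generated, and its open subgroups have finite abelianization.
By Jordan's theorem there is therefore one open subgroup of $K$ on which all representations of dimension at most $2d$ are trivial.
So the coordinates of $F_\rho$ lie in $L^2(\Delta\bs G_\R)$ for an arithmetic group $\Delta\subset\Sigma$ which does not depend on $F$.
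They have mean zero, as $\tau\ne1$.
The spectral gap of $\Delta$ now bounds $\om(F_\rho)$, and with it $\eps$, from below.
Lemma \ref{round} finishes the proof.
\qed

\subsection{A Mautner inequality}
The next lemma says that if $\pi$ approximately contains $\sigma$, then every symmetry of $\sigma$ is an approximate symmetry of a part of $\pi$.

\begin{lemma}\label{mautner}
Let $\sigma$ be a type.
There is a constant $b$ such that for every representation $\pi$ of $C$ and every $u\in J_\sigma$,
$$
\kappa(\Hom(\pi,\tw u\pi))\ \le\ b\,\kappa(\Hom(\sigma,\pi)).
$$
The same $b$ can be used for all conjugates $\tw y\sigma$, with $y$ as in (\ref{invariance}).
\end{lemma}
\prf
Put $d=\dim\sigma$ and $\kappa_1=\kappa^\circ(\Hom(\sigma,\sigma))$.
Neither changes under conjugation, and $\kappa_1>0$ by Proposition \ref{single}.
Take $A\in L^2(\Hom(\sigma,\pi))$ with $|A|=1$, and let $\eps=\om(A)$.
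Write $A^*A=\frac1d+E$, where $E$ has trace zero.
By Schur's lemma the trace zero part of $\Hom(\sigma,\sigma)$ has no invariants.
So (\ref{leibniz}) gives $\|E\|\le2\eps/\kappa_1$.

Lift $u$ to $\tilde G$, choose a unitary isomorphism $I:\sigma\to\tw u\sigma$, and put $A'=(R(u)A)I$.
Then $A'\in L^2(\Hom(\sigma,\tw u\pi))$, $|A'|=1$ and $\om(A')=\eps$.
As before, $A'^*A'=\frac1d+E'$ with $\|E'\|\le2\eps/\kappa_1$.
The product $B=A'A^*$ lies in $L^2(\Hom(\pi,\tw u\pi))$ and satisfies $\om(B)\le2\eps$.
Moreover,
$$
\|B\|^2=\int\tr(A'^*A'A^*A)=\frac1d+\int\tr(E'E)\ge\frac1d-\frac{4\eps^2}{\kappa_1^2}.
$$
If $8d\eps^2\le\kappa_1^2$, this gives $\kappa(\Hom(\pi,\tw u\pi))\le\sqrt{8d}\,\eps$.
Otherwise we use the trivial bound $2\le2\sqrt{8d}\,\eps/\kappa_1$.
Now apply Lemma \ref{round}.
\qed

\subsection{Hecke correspondences}
Let $\Sigma$ be an arithmetic group.
Choose an open normal subgroup $N$ of $C$ contained in $\hat\Sigma$, and let $\CT$ be the finite set of types which are trivial on $N$.

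\begin{lemma}\label{reduce}
Let $\Ga'$ be a congruence subgroup and
$$
\Delta=\Ga'\cap g_1\Sigma g_1^{-1}\cap\dots\cap g_r\Sigma g_r^{-1},
$$
where the $g_i$ lie in $G_\Q$, or in $\GL_2^+(\Q)$ if $G=\SL_2$.
Let $\kappa$ be the least of $\kappa_0$ and the numbers $\kappa^\circ(\tw{g_1}{\tau_1}\otimes\dots\otimes\tw{g_r}{\tau_r})$ with $\tau_i\in\CT$.
Then $\lambda_1(\Delta)\gg\kappa^2$, with a constant depending only on $G$.
\end{lemma}
\prf
A function $f$ on $\Delta\bs G_\R$ is invariant under $N'=\bigcap_i g_iNg_i^{-1}$.
The group $C/N'$ embeds into $\prod_iC/g_iNg_i^{-1}$, so each of its irreducible representations occurs in one of the tensor products.
The $\theta$-isotypical part of $L^2(\tilde X)$ is, as a $G_\R$-module, a sum of copies of $L^2(\bar\theta)$.
Hence $\om(f)\ge\kappa\|f\|$ if $f$ has mean zero.
For a function on the locally symmetric space one has $\om(f)\ll\|\nabla f\|$.
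\qed

The adjoint group $G^{\rm ad}_\Q$ acts on $G_\Q$ by conjugation.
It is the commensurator of $\Sigma$ in $G^{\rm ad}_\R$.

\begin{theorem}\label{general}
Let $\Sigma\subset G_\Q$ be any arithmetic group and let $\La$ be a finitely generated subgroup of $G^{\rm ad}_\Q$.
There is $c>0$ such that
$$
\lambda_1(\Ga'\cap\Sigma\cap g\Sigma g^{-1})\ \ge\ c
$$
for all $g\in\La$ and all congruence subgroups $\Ga'$.
\end{theorem}
\prf
The cokernel of $G_\Q\to G^{\rm ad}_\Q$ is abelian of finite exponent.
So a finite index subgroup of $\La$ comes from a finitely generated subgroup of $G_\Q$.
We replace $\Sigma$ by its intersection with its conjugates under a set of coset representatives, and may then assume $\La\subset G(\Z[1/S])$ for a finite set $S$ of primes.
By Lemma \ref{reduce} it suffices to exclude a sequence $g_n\in\La$ and types $\sigma,\tau$ with
$$
\kappa^\circ(\Hom(\tw{g_n}\sigma,\tau))\to0.
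$$

Write $\prod_{p\in S}G(\Q_p)=\prod_vH_v$ with factors as in (T).
In each $H_v$ fix a maximal split torus and a set of simple roots.
Let $A_v$ be the lattice of values of its cocharacters at a uniformizer.
By the Cartan decomposition $g_n=y_na_ny_n'$, where $y_n,y_n'$ stay in a compact subset of $\bar G$, and $a_n\in\prod_vA_v$ satisfies $|\alpha(a_n)|\ge1$ for all simple roots $\alpha$.
A compact set moves a type to finitely many classes.
So after passing to a subsequence and changing $\sigma$ and $\tau$ we get from (\ref{invariance}) that
\begin{equation}\label{contra}
\kappa^\circ(\Hom(\tw{a_n}\sigma,\tau))\to0.
\end{equation}
We may further assume that each $|\alpha(a_n)|$ is constant or tends to infinity.

Suppose that $|\alpha(a_n)|\to\infty$ for a root $\alpha$ of $H_v$, and let $u$ lie in the root group of $\alpha$.
Then $a_n^{-1}ua_n\to1$, so $u$ fixes $\tw{a_n}\sigma$ for large $n$.
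By Lemma \ref{mautner},
$$
\kappa(\Hom(\tau,\tw u\tau))\le b\,\kappa(\Hom(\tw{a_n}\sigma,\tau))\to0.
$$
The left side does not depend on $n$, so it is zero.
By Proposition \ref{single} this means $\tw u\tau\cong\tau$.
Thus the open group $J_\tau\cap H_v$ is not compact, and (T) gives $H_v\subset J_\tau$.

In all other factors the component of $a_n$ is constant.
Hence the class of $\tw{a_n^{-1}}\tau$ does not depend on $n$.
By (\ref{invariance}) the left side of (\ref{contra}) equals $\kappa^\circ(\Hom(\sigma,\tw{a_n^{-1}}\tau))$.
So it is constant, and it is positive by Proposition \ref{single}.
This is a contradiction.
\qed

{\bf Remark.} The proof does not use the congruence subgroup property.
It applies to Shimura curves and to arithmetic real and complex hyperbolic manifolds of any dimension.

\subsection{Several conjugates}
Let again $G=\SL_2$ and $\Ga=\SL_2(\Z)$, and let $S$ be a finite set of primes.
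The choice of unipotent elements in the next proof follows the proof of multiple mixing by Mozes \cite{Moz}.

\begin{proposition}\label{independent}
Let $\tau_1,\dots,\tau_r$ be types.
Let $g_{i,n}\in\GL_2^+(\Q)$ be such that for $i\ne j$ the $S$-part of $\deg(g_{i,n}^{-1}g_{j,n})$ tends to infinity with $n$.
If $\kappa(\bigotimes_i\tw{g_{i,n}}{\tau_i})\to0$, then all $\tau_i$ are trivial.
\end{proposition}
\prf
We use induction on $r$.
For $r=1$ this is Proposition \ref{single}.
For $r\ge2$ it suffices to show that one $\tau_j$ is trivial, as this factor can then be removed.
By (\ref{invariance}) we may assume $g_{1,n}=1$.
We pass to subsequences whenever necessary.

The Lie algebra $\mathfrak{sl}_2$ has a basis of nilpotent matrices.
So there are $p\in S$ and a nilpotent $Y\in\mathfrak{sl}_2(\Q_p)$ with
$\max_i|g_{i,n}^{-1}Yg_{i,n}|_p\to\infty$.
Let $Y_n$ be a scalar multiple of $Y$ for which this maximum is one.
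Then $Y_n\to0$, and we may assume that $g_{i,n}^{-1}Y_ng_{i,n}$ tends to a nilpotent $Z_i$, with $Z_j\ne0$ for some $j\ge2$.

Fix $t\in\Q_p$ and put $u_n=1+tY_n$ and $v_i=1+tZ_i$.
Then $u_n\to1$ and $g_{i,n}^{-1}u_ng_{i,n}\to v_i$ in $G_p$.
Let $\pi_n=\bigotimes_{i\ge2}\tw{g_{i,n}}{\tau_i}$.
For large $n$ the element $u_n$ fixes $\bar\tau_1$, and
$$
\Hom(\pi_n,\tw{u_n}{\pi_n})\ \cong\ \bigotimes_{i\ge2}{}^{g_{i,n}}\Hom(\tau_i,\tw{v_i}{\tau_i}).
$$
By Lemma \ref{mautner} with $\sigma=\bar\tau_1$, the value of $\kappa$ on this representation tends to zero.
So there are constituents $\theta_i$ of $\Hom(\tau_i,\tw{v_i}{\tau_i})$ such that $\kappa(\bigotimes_{i\ge2}\tw{g_{i,n}}{\theta_i})\to0$ along a subsequence.
By induction $\theta_j$ is trivial, that is, $1+tZ_j\in J_{\tau_j}$.
As $t$ was arbitrary, $J_{\tau_j}$ is not compact.
Proposition \ref{compact} gives $\tau_j=1$.
\qed

\begin{theorem}\label{several}
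Let $\Sigma$ be a subgroup of finite index in $\SL_2(\Z)$.
\begin{enumerate}[\rm (a)]
\item For every $r$ and $S$ there is $c>0$ such that
$$
\lambda_1(\Ga'\cap g_1\Sigma g_1^{-1}\cap\dots\cap g_r\Sigma g_r^{-1})\ \ge\ c
$$
for all $g_1,\dots,g_r\in\GL_2^+(\Z[1/S])$ and all congruence subgroups $\Ga'$.
\item For every prime $p$ there are $e\ge1$ and $c>0$ such that $\lambda_1(\Ga'\cap\Sigma\cap g\Sigma g^{-1})\ge c$ for all $g\in\GL_2^+(\Q)$ with $p^e\mid\deg g$ and all congruence subgroups $\Ga'$.
For almost all $p$ one can take $e=1$.
\item For every $\eps>0$ there is $c>0$ such that the bound in (b) holds whenever $\deg g$ lies in a certain set of integers of density at least $1-\eps$.
\end{enumerate}
\end{theorem}
\prf
We may assume that $\Sigma$ is normal in $\Ga$ and that $N=\hat\Sigma\cap C$.
Then $\CT$ is stable under $\Ga$.

(a) If the claim fails, then by Lemma \ref{reduce} there are $\tau_i\in\CT$, elements $g_{i,n}$, and nontrivial constituents $\theta_n$ of $\bigotimes_i\tw{g_{i,n}}{\tau_i}$ with $\kappa(\theta_n)\to0$.
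We may assume that each $\deg(g_{i,n}^{-1}g_{j,n})$ is bounded or tends to infinity.
Boundedness is an equivalence relation on the indices; let $M$ be a set of representatives.
Elements of bounded degree lie in finitely many cosets of $\Q^\times\Ga$, so they move $\CT$ into a finite set.
Along a subsequence the tensor product is therefore $\bigotimes_{i\in M}\tw{g_{i,n}}{\pi_i}$ with fixed representations $\pi_i$, and $\theta_n$ occurs in $\bigotimes_{i\in M}\tw{g_{i,n}}{\sigma_i}$ for fixed constituents $\sigma_i$ of $\pi_i$.
By Proposition \ref{independent} all $\sigma_i$ are trivial.
Then so is $\theta_n$, a contradiction.

(b) By the elementary divisor theorem we may take $g=\diag(1,n)$ with $p^e\mid n$.
We have to bound $\kappa^\circ(\Hom(\tw g\sigma,\tau))$ from below for $\sigma,\tau\in\CT$.
For $\tau=1$ it equals $\kappa^\circ(\sigma)$.
Write $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.
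By Proposition \ref{compact} there is $j$ such that $u=u(p^{-j})\in G_p$ fixes no nontrivial $\tau\in\CT$.
If $e$ is large, then $g^{-1}ug=u(np^{-j})$ fixes every $\sigma\in\CT$.
For almost all $p$ we can take $j=e=1$, since $J_\tau\cap G_p=K_p$ for all nontrivial $\tau\in\CT$.
For $\tau\ne1$, Lemma \ref{mautner} gives
$$
\kappa(\Hom(\tw g\sigma,\tau))\ge b^{-1}\kappa(\Hom(\tau,\tw u\tau)).
$$
The right side is positive and independent of $n$.

(c) Apply (b) to finitely many primes with $e=1$ and $\prod(1-1/p)<\eps$.
\qed

The groups in (a) are cofinal among the congruence subgroups, in the sense of \cite{DD}, of the Hecke pair $(\SL_2(\Z[1/S]),\Sigma)$.
By Selberg's examples $c$ has to depend on $\Sigma$.
We leave open
\begin{itemize}
\item whether $c$ in (a) can be chosen independently of $S$, and
\item whether it can be chosen independently of $r$.
\end{itemize}

\section{L-functions}
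\subsection{Mean values}
In this section $\Ga$ is any lattice in $G_\R=\SL_2(\R)$ which contains $u(1)$.
For cusp forms $f,h$ of the same even weight on two such lattices, let $\ip{f,h}$ be the Petersson product on the intersection of the lattices, divided by the volume.
If the lattices are not commensurable, put $\ip{f,h}=0$.

For $\phi=\sum_{n\ge1}\phi_ne^{2\pi inz}$ let $\CI\phi=\sum n^{-1}\phi_ne^{2\pi inz}$.
Given $f_0\in S_k(\Ga)$ and $f_1,\dots,f_q\in S_2(\Ga)$, define
$$
F[f_0]=f_0,\qquad F[f_0,\dots,f_q]=f_0\cdot\CI F[f_1,\dots,f_q].
$$
This is a cusp form of order $q$, the product of $f_0$ with one of Manin's iterated integrals \cite{Man}.
For such a form write
$$
F(z)=\sum_{n\ge1}\lambda_F(n)\,n^{(k-1)/2}e^{2\pi inz}.
$$
For $q=1$ its L-function is the convolution $L_{f_0}\#_1L_{f_1}$ of \cite{DD}, and in general it is an iterated convolution.
The next proposition recovers the inner product of Section \ref{hecke} from the coefficients.
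An analytic construction of this inner product for $q=1$ was given by Imamo\=glu and O'Sullivan \cite{IO}.

\begin{proposition}\label{mean}
Let $F=F[f_0,\dots,f_q]$ and $H=F[h_0,\dots,h_q]$ have weight $k$, on possibly different lattices.
Then
$$
\lim_{X\to\infty}\frac1{X(\log X)^q}\sum_{n\le X}\lambda_F(n)\overline{\lambda_H(n)}
=\frac{(4\pi)^{k+2q}}{(k-1)!\,q!}\prod_{i=0}^q\ip{f_i,h_i}.
$$
\end{proposition}
\prf
Put $L=\log(2+1/y)$.
Integrals $dx$ and norms are taken over $x+iy$ with $0\le x\le1$.
By polarization, Karamata's Tauberian theorem and partial summation, it suffices to show that as $y\to0$,
\begin{equation}\label{horo}
y^k\int F\overline H\,dx=\Big(\frac{(4\pi)^{2q}}{q!}\prod_{i=0}^q\ip{f_i,h_i}+o(1)\Big)L^q.
\end{equation}

Consider the bounded function $\Phi_y(x)=y^kf_0\overline{h_0}(x+iy)-\ip{f_0,h_0}$.
We first claim that
\begin{equation}\label{ergodic}
\lim_{T\to\infty}\limsup_{y\to0}\Big\|\frac1T\int_0^T\Phi_y(\,\cdot+ty)\,dt\Big\|_2=0.
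\end{equation}
Let $\Ga,\Ga'$ be the two lattices, and embed the closed horocycle of height $y$ diagonally into $\Ga\bs G_\R\times\Ga'\bs G_\R$.
If the lattices are commensurable, it equidistributes in the closed diagonal orbit \cite{Sar}.
Otherwise the diagonal orbit is dense \cite{Rat}, and the horocycle equidistributes in the whole product \cite[Theorem 1.4]{Sha}.
In both cases the limit measure is ergodic for the diagonal horocycle flow, and the lift of $y^kf_0\overline{h_0}$ has mean $\ip{f_0,h_0}$.
The mean ergodic theorem gives (\ref{ergodic}).
This proves (\ref{horo}) for $q=0$.

Let $q\ge1$ and write $F=f_0I_F$ and $H=h_0I_H$.
We next show by induction that
\begin{equation}\label{four}
\|I_F'\|_4\ll y^{-1}L^{(q-1)/2},\qquad\|I_F\|_4\ll L^{q/2}.
\end{equation}
As $f_1\ll1/y$, the first bound follows from the second for $q-1$.
For the second we use Hardy's identity, as one does for Bloch functions.
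The function $m(y)=\|I_F\|_4^4$ decays exponentially at infinity, and
$$
m''=16\int|I_F|^2|I_F'|^2\,dx\le16\,m^{1/2}\|I_F'\|_4^2.
$$
In particular $m$ is convex and decreasing, so
$m(y)=\int_y^\infty(s-y)m''(s)\,ds\ll m(y)^{1/2}L^q$.

By (\ref{four}) and its analogue for $H$, the function $I_F\overline{I_H}$ has $L^2$-norm $O(L^q)$, and a translation by $ty$ changes it by $O(tL^{q-1/2})$ in this norm.
Averaging over $0\le t\le T$ and using (\ref{ergodic}) we get $\int\Phi_yI_F\overline{I_H}\,dx=o(L^q)$.
So the left side of (\ref{horo}) is $\ip{f_0,h_0}M(y)+o(L^q)$, where $M(y)=\int I_F\overline{I_H}\,dx$.
By Parseval's identity,
$$
M''(y)=(4\pi)^2\int F[f_1,\dots,f_q]\,\overline{F[h_1,\dots,h_q]}\,dx.
$$
We insert (\ref{horo}) for $q-1$ and weight two, and integrate twice.
This gives (\ref{horo}) for $q$.
\qed

\subsection{The Hecke action on coefficients}
Let $F=F[f_0,\dots,f_q]\ne0$.
For upper triangular $g\in\GL_2^+(\Q)$ put
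$$
\rho(g)=\prod_{i=0}^q\frac{\ip{f_i|g,f_i}}{\ip{f_i,f_i}},
$$
where the slash operator is normalized so that scalars act trivially.
For $\Ga\subset\SL_2(\Z)$ this is the normalized matrix coefficient of the image of $F$ in $\CW_q$.
Let $w(X)=\sum_{n\le X}|\lambda_F(n)|^2$, which is of order $X(\log X)^q$.

\begin{corollary}\label{action}
For coprime positive integers $r,s$ and every $d\ge1$,
\begin{align*}
\sum_{m\le X}\lambda_F(rm)\overline{\lambda_F(sm)}&=\big(\sqrt{rs}\,\rho(\diag(s,r))+o(1)\big)\,w(X),\\
\sum_{n\le X,\ d\mid n}|\lambda_F(n)|^2&=\Big(\frac1d\sum_{b\bmod d}\rho(u(b/d))+o(1)\Big)\,w(X).
\end{align*}
\end{corollary}
\prf
For $g=\diag(s,1)$ and $g=u(b/d)$ one has $F|g=F[f_0|g,\dots,f_q|g]$, and the conjugated lattice contains $u(1)$.
The coefficients of $F|g$ are $\sqrt s\,\lambda_F(n/s)$ and $e^{2\pi inb/d}\lambda_F(n)$, respectively.
Apply Proposition \ref{mean} to $F|\diag(s,1)$ and $F|\diag(r,1)$, and to $F|u(b/d)$ and $F$.
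\qed

From now on we assume that one of the following holds.
\begin{enumerate}[\rm (i)]
\item $\Ga$ is not arithmetic.
\item $\Ga$ is commensurable with $\SL_2(\Z)$, and $q\ge1$.
\item $\Ga$ is commensurable with $\SL_2(\Z)$, and $f_0$ is purely noncongruence.
\end{enumerate}

\begin{lemma}\label{decay}
There is $p_0$ such that $\rho(g)\ll(\deg g)^{-3/4}$ whenever all prime factors of $\deg g$ exceed $p_0$.
\end{lemma}
\prf
In case (i) the commensurator of $\Ga$ is discrete \cite{Mar}.
As it contains $u(1)$, its stabilizer of $\infty$ acts by the translations in $\frac1m\Z$ for some $m$.
So $\rho(g)=0$ unless $\deg g\mid m^2$.

In the other cases split each $f_i$ into a congruence form and a purely noncongruence form.
The two subspaces are orthogonal and stable under $\GL_2^+(\Q)$.
If $\deg g>1$ and $p_0$ is large, the second part contributes nothing, by (\ref{vanish}).
The first contributes $O((\deg g)^{-1/2+\eps})$, since it is tempered at the primes not dividing its level \cite{Del1}.
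In case (ii) there are at least two such factors, and in case (iii) one factor vanishes.
\qed

The translation $u(b/e)$ with $(b,e)=1$ has degree $e^2$.
So for distinct primes $p,p'>p_0$, and for $d$ composed of primes $>p_0$, we get
\begin{align}
\limsup_{X\to\infty}\frac1{w(X)}\Big|\sum_{m\le X}\lambda_F(pm)\overline{\lambda_F(p'm)}\Big|&\ll(pp')^{-1/4},\label{bilinear}\\
\lim_{X\to\infty}\frac1{w(X)}\sum_{n\le X,\ d\mid n}|\lambda_F(n)|^2&=\frac1d\Big(1+O\Big(\sum_{1<e\mid d}e^{-1/2}\Big)\Big).\label{multiples}
\end{align}

\subsection{Multiplicative functions}
We now use the method of K\'atai \cite{Kat}.
It was combined with Ratner's theorems in \cite{BSZ} and extended to unbounded multiplicative functions in \cite{CPZ}.
Here both sequences may be unbounded, so the Tur\'an--Kubilius inequality is weighted with $|\lambda_F|^2$.

\begin{theorem}\label{mult}
Assume (i), (ii) or (iii), and let $A>0$.
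Then
$$
\sum_{n\le X}\lambda_F(n)\,\alpha(n)=o\big(X(\log X)^{q/2}\big),
$$
uniformly over all multiplicative functions $\alpha$ such that $|\alpha(p)|\le A$ for all primes $p$ and $\sum_{n\le x}|\alpha(n)|^2\le Ax$ for all $x$.
\end{theorem}
\prf
Write $\lambda=\lambda_F$ and $B=(Xw(X))^{1/2}$.
Let $\CP$ be a finite set of primes $>p_0$ with $\ell=\sum_{p\in\CP}1/p\ge1$.
We take $X$ large in terms of $\CP$.
The implied constants depend only on $F$ and $A$.
Let $\nu_j(n)$ be the number of $p\in\CP$ with $p^j\mid n$.
Expanding the squares and using (\ref{multiples}) gives
$$
\sum_{n\le X}|\lambda(n)|^2(\nu_1(n)-\ell)^2\ll\ell\,w(X),\qquad
\sum_{n\le X}|\lambda(n)|^2\nu_2(n)^2\ll w(X).
$$
By the first bound and the Cauchy--Schwarz inequality,
$$
\ell\sum_{n\le X}\lambda(n)\alpha(n)=\sum_{p\in\CP}\ \sum_{m\le X/p}\lambda(pm)\alpha(pm)+O(\sqrt\ell\,B).
$$
Replacing $\alpha(pm)$ by $\alpha(p)\alpha(m)$ only affects the terms with $p\mid m$.
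The error is
$$
\ll\sum_{n\le X}|\lambda(n)\alpha(n)|\,\nu_2(n)+\sum_{p\in\CP}\Big(\frac{w(X)}{p^2}\cdot\frac Xp\Big)^{1/2}\ll B.
$$
Now split $\CP$ into dyadic ranges $P\le p<2P$.
By the Cauchy--Schwarz inequality in $m$, followed by (\ref{multiples}) for $p=p'$ and (\ref{bilinear}) for $p\ne p'$, one range contributes
\begin{multline*}
\ll\Big(\frac XP\Big)^{1/2}\Big(\sum_{p,p'}\Big|\sum_{m\le X/\max(p,p')}\lambda(pm)\overline{\lambda(p'm)}\Big|\Big)^{1/2}\\
\ll\frac BP\,(P+P^{3/2})^{1/2}\ll BP^{-1/4}.
\end{multline*}
The sum over all ranges is $O(B)$.
Hence $\sum_{n\le X}\lambda(n)\alpha(n)\ll B/\sqrt\ell$, and $\ell$ can be taken arbitrarily large.
\qed

{\bf Remark.} By Proposition \ref{mean}, the Cauchy--Schwarz inequality gives exactly the order $X(\log X)^{q/2}$.
So the theorem says that the correlation of $\lambda_F$ with $\alpha$ tends to zero.
One may take for $\alpha$ the M\"obius function or the normalized Hecke eigenvalues of a holomorphic newform, twisted by any $\chi(n)n^{it}$.
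For a congruence newform $F$ of order zero the conclusion fails with $\alpha=\overline{\lambda_F}$.

{\small
\begin{thebibliography}{99}

\bibitem{BC} B. Bekka, Y. de Cornulier, \emph{A spectral gap property for subgroups of finite covolume in Lie groups.} Colloq. Math. 118 (2010).

\bibitem{Ber} G. Berger, \emph{Hecke operators on noncongruence subgroups.} C. R. Acad. Sci. Paris 319 (1994).

\bibitem{BSZ} J. Bourgain, P. Sarnak, T. Ziegler, \emph{Disjointness of Moebius from horocycle flows.} Dev. Math. 28, Springer (2013).

\bibitem{BV} J. Bourgain, P. Varj\'u, \emph{Expansion in $SL_d(\Z/q\Z)$, $q$ arbitrary.} Invent. Math. 188 (2012).

\bibitem{CPZ} M. Cafferata, A. Perelli, A. Zaccagnini, \emph{An extension of the Bourgain--Sarnak--Ziegler theorem with modular applications.} arXiv:1902.10179.

\bibitem{Clo} L. Clozel, \emph{D\'emonstration de la conjecture $\tau$.} Invent. Math. 151 (2003).

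\bibitem{Dei} A. Deitmar, \emph{Invariants, cohomology, and automorphic forms of higher order.} Selecta Math. 18 (2012).

\bibitem{DD} A. Deitmar, N. Diamantis, \emph{Automorphic forms of higher order.} J. London Math. Soc. 80 (2009), 18--34.

\bibitem{Del1} P. Deligne, \emph{La conjecture de Weil I.} Publ. Math. IH\'ES 43 (1974).

\bibitem{Del2} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques.} C. R. Acad. Sci. Paris 287 (1978).

\bibitem{EMV} M. Einsiedler, G. Margulis, A. Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces.} Invent. Math. 177 (2009).

\bibitem{HY} W. He, X. Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values.} arXiv:2612.21606.

\bibitem{IO} \"O. Imamo\=glu, C. O'Sullivan, \emph{Parabolic, hyperbolic and elliptic Poincar\'e series.} Acta Arith. 139 (2009).

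\bibitem{Kat} I. K\'atai, \emph{A remark on a theorem of H. Daboussi.} Acta Math. Hungar. 47 (1986).

\bibitem{Man} Yu. Manin, \emph{Iterated integrals of modular forms and noncommutative modular symbols.} arXiv:math/0502576.

\bibitem{Mar} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups.} Springer (1991).

\bibitem{Moo} C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups.} Publ. Math. IH\'ES 35 (1968).

\bibitem{Moz} S. Mozes, \emph{Mixing of all orders of Lie groups actions.} Invent. Math. 107 (1992).

\bibitem{Pra} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits.} Bull. Soc. Math. France 110 (1982).

\bibitem{PR} G. Prasad, A. Rapinchuk, \emph{Computation of the metaplectic kernel.} Publ. Math. IH\'ES 84 (1996).

\bibitem{Rat} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows.} Duke Math. J. 63 (1991).

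\bibitem{Sar} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series.} Comm. Pure Appl. Math. 34 (1981).

\bibitem{Sel} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms.} Proc. Sympos. Pure Math. 8 (1965).

\bibitem{Ser} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $SL_2$.} Ann. of Math. 92 (1970).

\bibitem{Sha} N. Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces.} Proc. Indian Acad. Sci. Math. Sci. 106 (1996).

\bibitem{Tho} J. Thompson, \emph{Hecke operators and noncongruence subgroups.} With a letter from J.-P. Serre. Group theory (Singapore, 1987), de Gruyter (1989).

\end{thebibliography}}

\end{document}
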